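\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Central multipliers]{Characterizing and transferring central multipliers on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact simple Lie group of rank at least two and let $p$ be close to $1$. We bound the $L^p$ operator norm of every central multiplier on $G$, from above and below, by $L^p$ norms of the dyadic pieces of its kernel. The two bounds differ by a small power of a weight that blows up at the singular elements. We deduce both directions of deLeeuw's theorem, with the literal restriction to the shifted weight lattice, for all radial multipliers, for all multipliers whose kernels are supported in a closed cone of regular elements and, when $G=G_2$, for all $Ad$-invariant multipliers. In these cases we characterize the $L^p$ multipliers. For $SU(n)$ the weight cannot be removed.
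\end{abstract}

\maketitle

\section{Introduction}

A multiplier on $L^p$ of a group is a bounded operator that commutes with translations. On $\mathbb{R}$ or $\mathbb{T}$ it acts by multiplying the Fourier transform by a function $m$, and we write $\Vert m\Vert_{p,p}$ for its norm. The multipliers of these two groups are linked by a theorem of deLeeuw \cite{dL}.

\begin{theorem}
Let $m$ be bounded and continuous on $\mathbb{R}$, and put $m_t(n)=m(n/t)$ for $n\in\mathbb{Z}$ and $t>0$.

(1) If $m$ is a multiplier on $L^p(\mathbb{R})$, then $\Vert m_t\Vert_{p,p}\leq\Vert m\Vert_{p,p}$ for all $t$.

(2) If the $m_t$ are uniformly bounded multipliers on $L^p(\mathbb{T})$, then $\Vert m\Vert_{p,p}\leq\sup_t\Vert m_t\Vert_{p,p}$.
\end{theorem}

Now let $G$ be a compact Lie group. An $Ad$-invariant function $m$ on its Lie algebra $\g$ has the natural restrictions $m_t(\lambda)=m((\lambda+\delta)/t)$, where $\lambda$ is a highest weight and $\delta$ is half the sum of the positive roots. They were studied by Strichartz \cite{Str}, at about the time that Coifman and Weiss \cite{CW} and N. Weiss \cite{We} found sufficient conditions for central multipliers. Part (2) holds for them, and on all compact symmetric spaces; see Bonami and Clerc \cite{BC}, Stanton \cite{St}, and Gupta and Hare \cite{GH}.

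Part (1) is the direction that produces multipliers on $G$, and much less is known about it. For $p=1$ it follows from the wrapping formula of Dooley and Wildberger \cite{DW}, which Maher \cite{Ma} has also used to transfer multiplier estimates. That formula concerns convolutions of invariant functions, so it does not by itself control the action on all of $L^p$. Dooley \cite{Do} proved a version of (1) for a different restriction. Gupta and Hare \cite{GH} asked for a restriction for which (1) and (2) hold together. They constructed one for integrable kernels supported near the origin, but their multipliers recover the values of $m$ only as $t\to\infty$.

In rank one there has been progress by another route. Following work of Garrig\'os and Seeger \cite{GS}, Heo, Nazarov and Seeger \cite{HNS} characterized the radial multipliers on $L^p(\mathbb{R}^d)$, for $d\geq4$ and $1<p<(2d-2)/(d+1)$, by the $L^p$ norms of their kernels. Cladek \cite{Cl} obtained a restricted strong type version for $d=3$. Denson \cite{De} proved a characterization on spheres, and with it part (1), for compactly supported multipliers in a range of $p$. We know of no such result in higher rank.

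In this article we treat all compact simple groups of rank at least two, for $p$ near $1$ and, by duality, near $\infty$. Theorem \ref{main} determines the norm of an arbitrary central multiplier, up to a weight at the singular elements. Theorem \ref{transfer} gives both parts of deLeeuw's theorem for the natural restriction, together with a characterization of the multipliers, when $m$ is radial, when its kernel is supported in a closed cone of regular elements, and for every $m$ when $G=G_2$. Neither the multiplier nor its kernel need have compact support. Proposition \ref{walls} shows that on $\mathfrak{su}(n)$, $n\geq3$, the characterization of \cite{HNS} is false for every $1<p\leq2$, and that the power of our weight has the correct order as $p\to1$.

We make no claim that our range of $p$ is optimal. We also leave open whether (1) holds for arbitrary $m$, with $p$ near $1$, when $G\neq G_2$.

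The density and atomic decompositions used below are adapted from \cite{HNS}. The main new estimate bounds the overlap of two translated conjugacy classes by the smoothness of a Duistermaat--Heckman measure. For $SU(n)$ it is borderline, as it is for spheres in $\mathbb{R}^3$. There we use Cladek's idea of exploiting a product structure, together with an incidence theorem for complex reflections.

\section{Harmonic Analysis of Compact Lie Groups}

\subsection{Lie group notation}

Throughout, $G$ is compact, connected, simply connected and simple, of rank $r\geq2$ and dimension $D=r+2N$. It is the symmetric space $(G\times G)/G$, whose spherical multipliers are the central multipliers on $G$. We write $\lesssim$ and $\approx$ for inequalities with constants depending only on $G$, $p$ and fixed cut-off functions, and $p'$ for the index conjugate to $p$.

Let $\tor$ be a Cartan subalgebra of $\g$, $W$ the Weyl group, $\epsilon$ its sign character and $\Gamma$ the kernel of $\exp$ on $\tor$. An invariant inner product identifies $\tor$ with its dual. We regard the $N$ positive roots as real vectors and normalize so that $|\delta|=1$. Put
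\[
\varpi(H)=\prod_{\alpha>0}\alpha(H),\qquad \Delta(H)=\prod_{\alpha>0}2\sin\frac{\alpha(H)}2,\qquad \br{H}=1+|H|.
\]
Invariant functions on $\g$ and $G$ are integrated against constant multiples of $\varpi^2dH$ and $\Delta^2dH$ respectively.

Each $x\in G$ is conjugate to $\exp H$ for exactly one $H$ in the alcove $\mathcal{A}=\{H:0\leq\alpha(H)\leq2\pi\text{ for }\alpha>0\}$, and we put $|x|=|H|$. For $H,H'\in\mathcal{A}$ the distance between the corresponding conjugacy classes is
\begin{equation}
|H-H'|=\min_{w\in W,\,\gamma\in\Gamma}|H-wH'+\gamma|.  \label{alcove}
\end{equation}

For $v\in\tor$, the \textit{Duistermaat--Heckman measure} $\nu_v$ is the projection to $\tor$ of the invariant probability measure on the adjoint orbit of $v$. It is supported in the convex hull of $Wv$. Harish-Chandra's formula \cite{HC} states that
\begin{equation}
\phi_v(\xi):=\int e^{i\br{x,\xi}}d\nu_v(x)=\frac{\varpi(\delta)}{i^N\varpi(\xi)\varpi(v)}\sum_{w\in W}\epsilon(w)e^{i\br{wv,\xi}}.  \label{HC}
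\end{equation}
Thus the character $\chi_\lambda$, of degree $d_\lambda$, satisfies $\chi_\lambda(\exp v)/d_\lambda=\phi_v(\lambda+\delta)\varpi(v)/\Delta(v)$.

\subsection{Multipliers on $L^p(\g)$}

Fix a real, radial $\psi\in C_c^\infty(\g)$, supported in a small ball of radius at most $1/2$, with $\widehat\psi(0)=0$ and $\widehat\psi(\xi)\neq0$ for $0<|\xi|\leq4$. The Laplacian of a narrow positive bump will do. Fix also a smooth radial $\varphi$, supported in $\{1/2\leq|\xi|\leq2\}$, with $\sum_{j\in\mathbb{Z}}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$.

For a bounded function $m$ on $\g$, define $h_t$ and $[m]_p$ by
\[
\widehat{h_t}(\xi)=m(t\xi)\widehat\psi(\xi),\qquad [m]_p=\sup_{t>0}\Vert h_t\Vert_{L^p(\g)}.
\]
Testing the multiplier on dilates of $\psi$ shows that $[m]_p\lesssim\Vert m\Vert_{p,p}$.

\subsection{Central multipliers on $L^p(G)$}

A central distribution $K=\sum d_\lambda m(\lambda)\chi_\lambda$ acts by convolution, and we write $\Vert K\Vert_{p,p}$ or $\Vert m\Vert_{p,p}$ for its norm on $L^p(G)$. This equals its norm on $L^{p'}(G)$ and is at least $\sup|m|$.

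If $h\in C_c^\infty(\g)$ is $Ad$-invariant and $k=\sum d_\lambda\widehat h(\lambda+\delta)\chi_\lambda$, then the wrapping formula \cite{DW} says that
\begin{equation}
\Delta(H)k(\exp H)=c\sum_{\gamma\in\Gamma}(\varpi h)(H+\gamma).  \label{wrap}
\end{equation}
For $\tau\geq1$ let $\psi_\tau$ be the central function with multiplier $\widehat\psi((\lambda+\delta)/\tau)$. By (\ref{wrap}) it is $O(\tau^D)$ and is supported in $\{|x|\leq1/\tau\}$. Interpolating between $p=1$ and $p=2$ gives
\begin{equation}
\Big\Vert\sum_{j\geq0}\psi_{2^j}*g_j\Big\Vert_p^p\lesssim\sum_j\Vert g_j\Vert_p^p\qquad(1\leq p\leq2).  \label{orth}
\end{equation}

Let $L_j$ be the multiplier $(\varphi/\widehat\psi^{\,3})(2^{-j}(\lambda+\delta))$, a smooth dyadic function of the Laplacian. The Littlewood--Paley inequality on a compact manifold (see \cite{SS}) and the Fefferman--Stein maximal inequality give the standard estimate
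\begin{equation}
\Big\Vert\Big(\sum_{j\geq0}\sup_{|y|\leq2^{-j}}|L_jf(\cdot\,y)|^2\Big)^{1/2}\Big\Vert_p\lesssim\Vert f\Vert_p\qquad(1<p<\infty).  \label{Peetre}
\end{equation}
We also use \cite[Lemma 2.2]{HNS}: if $p_-<p<p_+$ and $\Vert S_n\Vert_{q}^{q}\leq v_n$ for $q=p_-,p_+$ and all $n\in\mathbb{Z}$, then
\begin{equation}
\Big\Vert\sum_n2^nS_n\Big\Vert_p^p\lesssim\sum_n2^{np}v_n.  \label{sum}
\end{equation}

\section{Kernels of the right size are central multipliers on $G$}

\subsection{Notation}

For $H\in\mathcal{A}$ put $s(H)=|H|$, except when $G=G_2$, where we use the smaller quantity $s(H)=\operatorname{dist}(H,\partial\mathcal{A})$. Define a central weight by
\[
\omega_\tau(\exp H)=\frac{(\tau^{-1}+|H|)^{N-1}(\tau^{-1}+s(H))}{\Delta(H)}.
\]
Note that $\omega_\tau\gtrsim1$. We let $c_1$ be a small constant depending only on $G$.

\subsection{A two-sided estimate for central multipliers}

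\begin{theorem}
\label{main}There is a number $A=A(G)\geq1$ such that if $A+2<p'<\infty$, then every central distribution $K$ on $G$ satisfies
\[
\sup_{\tau\geq1}\tau^{-D/p'}\Vert K*\psi_\tau\Vert_p\lesssim\Vert K\Vert_{p,p}\lesssim\sup_{\tau\geq1}\tau^{-D/p'}\Vert\omega_\tau^{A/p'}(K*\psi_\tau)\Vert_p.
\]
If $G\neq SU(r+1)$, one may take $A=2D+2$.
\end{theorem}

The theorem rests on an estimate at a single frequency, which we state now and prove in the next two subsections. From here on $a=A/p'$.

\begin{lemma}
\label{key}There is an $A$ as in the theorem such that the following hold for $A+2<p'<\infty$, $\tau\geq1$ and central $k$, with $B=\tau^{-D/p'}\Vert\omega_\tau^ak\Vert_p$.

(1) $\Vert k*\psi_\tau*f\Vert_p\lesssim B\Vert f\Vert_p$.

(2) Let $L\geq1$ and suppose $k(x)=0$ when $1+\tau|x|<L$. Let $f=\sum f_Q$, where the $f_Q$ are supported in disjoint sets of diameter at most $L/\tau$, all within a set of diameter $c_1$. Then
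\[
\Vert k*\psi_\tau*f\Vert_p\lesssim L^{-1/(4p')}B\Big(\sum_Q(L/\tau)^D\Vert f_Q\Vert_\infty^p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem]
The lower bound holds because $\Vert\psi_\tau\Vert_p\lesssim\tau^{D/p'}$. For the upper bound, assume the right side is $1$ and let $f$ be a trigonometric polynomial. With $K_j=K*\psi_{2^j}$ and $f_j=L_jf$ we have
\[
K*f=\sum_{j\geq0}\psi_{2^j}*K_j*\psi_{2^j}*f_j.
\]
After a finite partition of $G$ and a translation, we may assume that all $f_j$ are supported in the exponential of one small cube, of diameter at most $c_1$. The images of its dyadic subcubes of generation $j$ will be called $j$-cubes. They have diameter at most $2^{-j}$ and measure $\approx2^{-jD}$.

Let $S(x)^2=\sum_j\sup_{Q_j(x)}|f_j|^2$, where $Q_j(x)$ is the $j$-cube containing $x$, and let $\Omega_n=\{S>2^n\}$. By (\ref{Peetre}),
\begin{equation}
\sum_n2^{np}|\Omega_n|\lesssim\Vert f\Vert_p^p.  \label{levels}
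\end{equation}
For a $j$-cube $Q$ let $Q^*$ be its $10\cdot2^{-j}$-neighbourhood. Let $O_n$ be the union of the $Q^*$ with $|Q\cap\Omega_n|>|Q|/2$, so that $|O_n|\lesssim|\Omega_n|$. Let $\mathcal{J}_n$ consist of the maximal cubes $J$ with $J^*\subseteq O_n$. If an $i$-cube $J\in\mathcal{J}_n$ is not the initial cube, then the distance to $G\setminus O_n$ is $\approx2^{-i}$ on its $3\cdot2^{-i}$-neighbourhood. Hence these neighbourhoods have bounded overlap.

Each $j$-cube $Q$ on which $f_j\not\equiv0$ has a unique index $n$ with $|Q\cap\Omega_n|>|Q|/2\geq|Q\cap\Omega_{n+1}|$, and it lies in a unique $J\in\mathcal{J}_n$. Let $f_{j,n,J}$ be the restriction of $f_j$ to the $j$-cubes of index $n$ in $J$. Then
\begin{equation}
|f_{j,n,J}|\leq2^{n+1},\qquad\sum_{j,J}\Vert f_{j,n,J}\Vert_2^2\leq2\int_{O_n\setminus\Omega_{n+1}}S^2\lesssim4^n|\Omega_n|.  \label{atoms}
\end{equation}
When $J$ is a $(j-\ell)$-cube, we split $K_j=K_j^{<\ell}+K_j^{\geq\ell}$ according to whether or not $1+2^j|x|<2^\ell$.

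First consider
\[
U_n=\sum_{j,J}\psi_{2^j}*K_j^{<\ell}*\psi_{2^j}*f_{j,n,J},
\]
which is supported in $O_n$. By Lemma \ref{key}(1) the kernels $K_j^{<\ell}*\psi_{2^j}$ act boundedly on $L^p$, and hence on $L^2$, uniformly in $j,\ell$. So (\ref{orth}), bounded overlap and (\ref{atoms}) give $\Vert U_n\Vert_2^2\lesssim4^n|\Omega_n|$, and therefore $\Vert U_n\Vert_1\lesssim2^n|\Omega_n|$. By (\ref{sum}) and (\ref{levels}), $\Vert\sum U_n\Vert_p\lesssim\Vert f\Vert_p$.

For the remaining terms fix $\ell\geq0$. For given $j$ and $J$, the functions $f_{j,n,J}$ have disjoint supports. Thus (\ref{orth}) and Lemma \ref{key}(2) give
\[
\Big\Vert\sum_j\psi_{2^j}*K_j^{\geq\ell}*\psi_{2^j}*\sum_n\sum_{J}f_{j,n,J}\Big\Vert_p^p\lesssim2^{-\ell p/(4p')}\sum_n2^{np}\sum_{J\in\mathcal{J}_n}|J|,
\]
where on the left $J$ runs over the $(j-\ell)$-cubes in $\mathcal{J}_n$. We now use (\ref{levels}), take $p$th roots and sum over $\ell$.
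\end{proof}

\subsection{The overlap of two conjugacy classes}

Until the end of the proof of Lemma \ref{key} we fix $\tau$, multiply the distance $d$ on $G$ by $\tau$, and multiply Haar measure by $\tau^D$. For $H\in\tau\mathcal{A}$ put
\[
x_H=\exp(H/\tau),\quad\Delta_\tau(H)=\tau^N\Delta(H/\tau),\quad V_\rho(H)=\br{H}^{2N-2}(\rho+\tau s(H/\tau))^2,
\]
and $V=V_1$. Thus $\omega_\tau(x_H)=V(H)^{1/2}/\Delta_\tau(H)$. For $1\leq\rho\lesssim\br{H}$, the integration formula shows that the $\rho$-neighbourhood of the class of $x_H$ has measure
\begin{equation}
\lesssim\rho^r\min\Big(\prod_{\alpha>0}(\rho+\alpha(H))^2,\ V_\rho(H)\Big).  \label{volume}
\end{equation}
For $z=(y,H)\in G\times\tau\mathcal{A}$ define
\[
F_z(x)=\Delta_\tau(H)\,\tau^{-D}\int_G\psi_\tau(gx_H^{-1}g^{-1}y^{-1}x)\,dg,
\]
where $dg$ has mass one. This function is supported within distance $1$ of the translate by $y$ of the class of $x_H$.

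Let $\Psi$ be the projection of $\psi*\psi$ to $\tor$. It is smooth, is supported in the unit ball, and annihilates polynomials of degree at most $3$. Suppose $z'=(y',H')$ and $y^{-1}y'$ is conjugate to $x_v$, with $|v|=d(y,y')\leq c_1\tau$. We expand in characters, sum over the whole weight lattice, and apply Poisson summation. This gives
\begin{align}
\br{F_z,F_{z'}}&=\frac{\varpi(v)}{\Delta_\tau(v)}\sum_w\epsilon(w)\,\tau^{-r}\sum_\xi\widehat\psi(\xi/\tau)^2\phi_v(\xi/\tau)e^{-i\br{\xi,H-wH'}/\tau}\notag\\
&=c\,\frac{\varpi(v)}{\Delta_\tau(v)}\sum_{w,\gamma}\epsilon(w)\,(\nu_v*\Psi)(H-wH'+\tau\gamma).  \label{Gram}
\end{align}
The factor in front is $\approx1$, and only a fixed finite set of $\gamma\in\Gamma$ contributes.

We therefore need the smoothness of $\nu_v$, uniformly up to the walls. Let $I$ be a proper subset of the simple roots, $W_I$ its Weyl group, and $X$ the set of positive roots outside the span of $I$. Call $I$ \textit{exceptional} if $G=SU(r+1)$ and $I$ omits just one root, at an end of the Dynkin diagram. Put
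\[
e=0\ \text{ if $I$ is exceptional},\qquad e=3\ \text{ if }G=G_2,\qquad e=1\ \text{ otherwise}.
\]
Let $\nu_v^I$ be the Duistermaat--Heckman measure of $v$ for the subgroup with Cartan subalgebra $\tor$ and simple roots $I$. Let $T_w$ be the image of Lebesgue measure on $[0,\infty)^X$ under $(u_\alpha)\mapsto-\sum u_\alpha(w\alpha)^+$, where $\beta^+$ is the positive root among $\pm\beta$. The next formula is of the type found in \cite{GLS}.

\begin{lemma}
\label{spline}If $v$ is dominant and $\alpha(v)>0$ for all $\alpha\in X$, then
\begin{equation}
\nu_v=\frac{c_I}{\prod_{\alpha\in X}\alpha(v)}\sum_{w\in W/W_I}\pm(w\nu_v^I)*T_w.  \label{DH}
\end{equation}
Each $T_w$ has a density that is $O(|x|^{|X|-r})$, and $|T_w*\Psi(x)|\lesssim\br{x}^{|X|-r-e}$.
\end{lemma}

\begin{proof}
Grouping the terms of (\ref{HC}) into cosets gives
\[
\phi_v(\xi)=c_I\sum_{w\in W/W_I}\frac{\phi_v^I(w^{-1}\xi)}{\prod_{\alpha\in X}i\br{w\alpha,\xi}\alpha(v)},
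\]
where $\phi_v^I$ is the transform of $\nu^I_v$. Evaluated at $\xi-i\delta$, this is the Fourier--Laplace transform of (\ref{DH}).

We claim that $X$ spans $\tor$ and that, unless $I$ is exceptional, it still spans after any one element is deleted. Suppose first that $I$ omits a single root $\beta$. The sums of simple roots along the paths starting at $\beta$ in the Dynkin diagram form a basis contained in $X$. Let $X_0$ be the set of elements whose deletion lowers the rank of $X$. Then $\tor$ is the direct sum of the spans of $X_0$ and $X\setminus X_0$, and both sets are $W_I$-invariant. The $W_I$-average of any element of $X$ is a non-zero vector on the line fixed by $W_I$, so one of the two sets is empty. If $X=X_0$, then $X$ is the basis of path sums. The highest root is then a path sum, and so $I$ is exceptional. If $I$ omits several roots, the claim follows from this case, unless they are exactly the two ends for $SU(r+1)$. In that case $X$ consists of the dependent triples $\{e_1-e_j,e_j-e_{r+1},e_1-e_{r+1}\}$, $1<j\leq r$, and the claim is clear.

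Since $X$ spans, the density of $T_w$ at $x$ is a multiple of the volume of a polytope of dimension $|X|-r$ and diameter $O(|x|)$. Differentiating in the direction $w\alpha$ gives, up to sign, the corresponding measure for $X\setminus\{\alpha\}$. So the derivatives of $T_w$ of order $e$ are $O(|x|^{|X|-r-e})$. For $G_2$ we use here that $X$ has at least five pairwise independent elements, so any three may be deleted. The last assertion follows from the vanishing moments of $\Psi$.
\end{proof}

For $SU(r+1)$ we identify $\tor$ with the vectors in $\mathbb{R}^{r+1}$ of sum zero, and put $Z=e_1-(1,\ldots,1)/(r+1)$.

\begin{lemma}
\label{overlap}Let $z,z',v$ be as in (\ref{Gram}).

(1) $\br{F_z,F_{z'}}=0$ unless $|H-H'|\leq\br{v}$. If $G\neq SU(r+1)$, then $|\br{F_z,F_{z'}}|\lesssim\br{v}^{-r-e}$.

(2) If $G=SU(r+1)$, there are numbers $\theta(v)$ and $\sigma(v)$ such that $v$ is at distance $\sigma(v)$ from a point of $\theta(v)WZ$, and
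\[
|\br{F_z,F_{z'}}|\lesssim\br{v}^{-r}(1+\sigma(v))^{-1}.
\]
The inner product vanishes unless one of the vectors $H-wH'+\tau\gamma$ in (\ref{Gram}) has a coordinate within $O(1+\sigma(v))$ of $-\theta(v)/(r+1)$.

(3) Suppose $\br{H'}<2R'$ and $\br{H}\geq C_1R'$, where $R'\geq1$ and $C_1$ is a large constant. Put $\Pi=\prod_{\alpha>0}(1+\alpha(H)/R')$. Then $\br{F_z,F_{z'}}=0$ unless $|v-H|\lesssim R'$, and
\[
|\br{F_z,F_{z'}}|\lesssim R'^{-r-e}\,\Pi^{-1},
\]
where $e=3$ for $G_2$ and $e=1$ otherwise, except that $e$ may be $0$ if $G=SU(r+1)$ and $\Pi\lesssim(|H|/R')^r$.
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{alcove}) and (\ref{Gram}). The bounds in (1) and (2) are trivial if $|v|\leq1$. Otherwise let $I$ omit only a simple root that is largest at $v$. Then $\alpha(v)\approx|v|$ on $X$, and Lemma \ref{spline} gives $|\nu_v*\Psi|\lesssim|v|^{-r-e}$. This proves (1). It also proves (2), with $\theta(v)=0$ and $\sigma(v)=|v|$, unless $|v|>1$ and $I$ is exceptional. In the same way, $\nu_v$ always has density $O(|v|^{-r})$, and this remains true in rank one.

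If $I$ is exceptional, write $v=\theta(v)Z'+v'$, where $Z'\in WZ$ is orthogonal to $I$ and $v'$ is in the span of $I$. Put $\sigma(v)=|v'|$. Now $T_w$ is a multiple of the indicator function of a simplicial cone. Its faces lie in the hyperplanes $\{x_j=0\}$, where $j$ ranges over the coordinates at which $wZ'$ equals $-1/(r+1)$. Hence $T_w*\Psi$ is bounded and vanishes at distance more than $1$ from these hyperplanes. The measure $w\nu_v^I$ comes from $SU(r)$. It lives on an $(r-1)$-dimensional disc of radius $\sigma(v)$, centred at $\theta(v)wZ'$ and transverse to the hyperplanes, and has density $O(\sigma(v)^{1-r})$ there. So it gives mass $O((1+\sigma(v))^{-1})$ to any unit slab parallel to one of them. Both assertions of (2) follow.

In (3), the supports of $F_z$ and $F_{z'}$ meet only if $|v-H|\lesssim R'$. Then $|H|\lesssim c_1\tau$, so only $\gamma=0$ occurs in (\ref{Gram}), and we must bound $\nu_v*\Psi(x)$ for $|x-v|\lesssim R'$. Let $I$ consist of the simple roots with $\alpha(v)\leq R'$, and let $\mathcal{C}$ be the cone generated by the positive roots. Each term arising from (\ref{DH}) is an average of $T_w*\Psi(x-x')$ over points $x'\in v-\mathcal{C}$. This vanishes unless $x'-x$ is within $1$ of $\mathcal{C}$. As $\mathcal{C}$ contains no line, the two conditions force $|x-x'|\lesssim R'$. Therefore
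\[
|\nu_v*\Psi(x)|\lesssim R'^{|X|-r-e}\prod_{\alpha\in X}\alpha(v)^{-1}\approx R'^{-r-e}\,\Pi^{-1}.
\]
If $I$ is exceptional, then $|X|=r$ and so $\Pi\lesssim(|H|/R')^r$.
\end{proof}

For $SU(r+1)$ we need one more fact. It says that three separated translates of a class of complex reflections cannot have three separated points in common.

\begin{lemma}
\label{K33}Let $G=SU(r+1)$. There is an $\eta\in(0,1]$ with the following property. Suppose $0<|\theta|\leq\tau$, $0<\varepsilon\leq1$, and $y_j^{-1}y_k'$ is within $\varepsilon|\theta|$ of the class of $\exp(\theta Z/\tau)$ for $1\leq j,k\leq3$. Then two of the $y_j$, or two of the $y_k'$, are within $O(\varepsilon^\eta|\theta|)$ of each other.
\end{lemma}

\begin{proof}
Put $t=\theta/\tau$. The class consists of the matrices $e^{-it/(r+1)}(1+(e^{it}-1)P)$, with $P$ an orthogonal projection of rank one. Choose such a matrix $R_{jk}$, with projection $P_{jk}$, nearest to $y_j^{-1}y_k'$. Then
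\[
\Phi:=t^{-2}\sum_{j,j',k,k'}\Vert R_{jk}R_{j'k}^{-1}-R_{jk'}R_{j'k'}^{-1}\Vert^2\lesssim\varepsilon^2,
\]
in the Hilbert--Schmidt norm. The function $\Phi$ is real analytic in $t$ and the nine projections. At $t=0$ it equals $\sum\Vert P_{jk}-P_{j'k}-P_{jk'}+P_{j'k'}\Vert^2$. Let
\[
\Xi=\prod_{j<j'}\Vert P_{j1}-P_{j'1}\Vert^2\prod_{k<k'}\Vert P_{1k}-P_{1k'}\Vert^2.
\]
We will show that $\Phi=0$ implies $\Xi=0$ when $|t|\leq1$. \L ojasiewicz's inequality \cite[Theorem 6.4]{BM} then gives $\Xi\lesssim\Phi^c$ on this compact set, for some $c>0$. So one of the six differences in $\Xi$ is $O(\varepsilon^\eta)$, and the lemma follows.

Suppose $\Phi=0$ and $\Xi\neq0$. For $j\neq1$, the range of $P_{1k}-P_{jk}$ is non-zero and independent of $k$; if $t\neq0$, this is because it is the range of $R_{1k}R_{jk}^{-1}-1$. This range is the plane spanned by the ranges of $P_{1k}$ and $P_{jk}$. Since the $P_{1k}$ are distinct, all nine projections have range in a single complex plane.

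Let $t\neq0$. Restrict the $R_{jk}$ to this plane and divide by a common scalar, to get $r_{jk}\in SU(2)$ of trace $2\cos(t/2)$. As $\Phi=0$, we have $r_{jk}=u_j^{-1}u_k'$, where $u_j=r_{j1}^{-1}$ and $u_k'=r_{11}^{-1}r_{1k}$. These are two triples of distinct unit vectors in $\mathbb{R}^4$ with $u_j\cdot u_k'=\cos(t/2)\neq0$. The $u_j$ are not collinear and lie in a hyperplane missing the origin, so they are linearly independent. Hence the three unit vectors $u_k'$ lie on a line, which is impossible.

If $t=0$, we obtain in the same way two triples of distinct points in $\mathbb{R}^3$ with all nine distances $|u_j-u_k'|$ equal. Again the $u_k'$ lie on both a line and a sphere, which is impossible.
\end{proof}

\subsection{Sums of translated conjugacy classes}

\begin{lemma}
\label{discrete}There is a $p_0=p_0(G)>1$ with the following property. Let $Y\subset G$ and $\mathcal{H}\subset\tau\mathcal{A}$ be finite sets with $O(1)$ points in each unit ball, and suppose $Y$ has diameter at most $c_1\tau$. Then for $1<p<p_0$,
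\[
\Big\Vert\sum_{y,H}f(y)b(H)V(H)^{1/2}F_{(y,H)}\Big\Vert_p^p\lesssim\sum_y|f(y)|^p\sum_H|b(H)|^pV(H).
\]
\end{lemma}

\begin{proof}
\textit{Step 1: Reduction to level sets.} Let $f^*(y)$ be the least power of $2$ that is at least $\max_{y'}|f(y')|(1+d(y,y'))^{-D-1}$, and define $b^*$ similarly. Since $V(H)\leq\br{H-H'}^{2N}V(H')$, replacing $f,b$ by $f^*,b^*$ increases the right side by a bounded factor. On a ball of radius $\rho\geq2$, the function $f^*$ takes only $O(\log\rho)$ values.

Fix a level set $E=\{(y,H):f^*(y)b^*(H)=2^n\}$ and coefficients $|c_z|\leq1$. Write $V_z=V(H)$ for $z=(y,H)$, and put
\[
V(E)=\sum_{z\in E}V_z,\qquad S=\sum_{z\in E}c_zV_z^{1/2}F_z.
\]
Since $\Vert F_z\Vert_2\lesssim1$, (\ref{volume}) gives $\Vert S\Vert_1\lesssim V(E)$. By (\ref{sum}) it is therefore enough to prove that
\begin{equation}
|\{|S|>\zeta\}|\lesssim\zeta^{-p_0}V(E)\qquad(\zeta\geq1).  \label{weak}
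\end{equation}

\textit{Step 2: Removing the dense part.} Let $u\geq1$. For $R=1,2,4,\ldots$ let $E^R$ be the part of $E$ where $R\leq\br{H}<2R$. Let $B(z,\rho)$ be the product of the balls of radius $\rho$ about $y$ and $H$. Call $z=(y,H)\in E^R$ \textit{good} if
\begin{equation}
V(E^R\cap B(z,\rho))\leq u\rho^rV_\rho(H)\quad\text{for }1\leq\rho\leq C_0R,  \label{good}
\end{equation}
where $C_0$ is a large constant. If $G\neq G_2$, this implies that $B(z,\rho)$ contains $O(u\rho^r)$ points of $E^R$.

By Vitali's lemma, the other points of $E^R$ are covered by the triples of disjoint balls that violate (\ref{good}). For one such ball $B=B(z,\rho)$, the $F_{z'}$ with $z'\in3B$ are supported within $O(\rho)$ of a single translated class. By (\ref{volume}), this set has measure $O(V(E^R\cap B)/u)$. Hence, outside a set of measure $O(V(E)/u)$, we have $S=\sum_RS_R$, where $S_R$ is the sum over the good points of $E^R$. We will show that for some $\kappa<1$,
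\begin{equation}
\Big\Vert\sum_RS_R\Big\Vert_2^2\lesssim u^\kappa V(E).  \label{L2}
\end{equation}
Taking $u=\zeta^{2/(1+\kappa)}$ then gives (\ref{weak}), with $p_0=2/(1+\kappa)$.

\textit{Step 3: Comparable radii.} For dyadic $\rho\geq2$, let $\Sigma_\rho$ be the sum of $(V_zV_{z'})^{1/2}|\br{F_z,F_{z'}}|$ over good $z,z'\in E^R$ with $\rho/2\leq1+d(y,y')<\rho$. A non-zero term has $\rho\lesssim R$ and $z'\in B(z,\rho)$. We claim that for some $\varepsilon_0>0$,
\begin{equation}
\Sigma_\rho\lesssim\min(\rho^D,u\rho^{-\varepsilon_0})\,V(E^R).  \label{Sigma}
\end{equation}
The first bound follows from Lemma \ref{overlap}, because $B(z,\rho)$ contains $O(\rho^{D+r})$ points of $E$. For $G_2$ we also use $V_{z'}\lesssim\rho^2V_z$.

If $G$ is neither $SU(r+1)$ nor $G_2$, the second bound holds with $\varepsilon_0=1$, by (\ref{good}) and Lemma \ref{overlap}(1). For $G_2$ we may, by symmetry, sum over $V_{z'}\geq V_z$ only. The sum over $z'$ is then at most a multiple of
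\[
\rho^{-5}V(E^R\cap B(z,\rho))\leq u\rho^{-3}V_\rho(H)\leq u\rho^{-1}V_z,
\]
so again $\varepsilon_0=1$.

\textit{Step 4: The case of $SU(r+1)$.} We may assume $\rho$ is large. Pairs with $\sigma(v)>\rho^{1/2}$ contribute $O(u\rho^{-1/2}V(E^R))$. Call the remaining good pairs with non-zero inner product \textit{tangent}. It suffices to show that there are $O(u\rho^{r-\varepsilon_0}\#E^R)$ tangent pairs.

Each tangent pair lies in one of a boundedly overlapping family of balls $B$ of radius $3\rho$ with good centres. Each set $E^R\cap B$ has at most $M=Cu\rho^r$ points. By Step 1 it is a union of $O(\log\rho)$ product sets. Take two of these, $Y_1\times\mathcal{H}_1$ and $Y_2\times\mathcal{H}_2$. With $\eta$ from Lemma \ref{K33}, put $L=\rho^{\eta/4}$. It is enough to show that the number of tangent pairs between them is
\begin{equation}
O(L^{-1/18}M\,\#(E^R\cap B)).  \label{count}
\end{equation}
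This is clear if either product has fewer than $L^{-1/18}M$ points. So assume both are larger. We will show that the proportion of tangent pairs is $O(L^{-1/18})$, which implies (\ref{count}).

Call $y\in Y_j$ \textit{heavy} if more than $L^{-1/2}\#Y_j$ points of $Y_j$ lie within $\rho/L$ of $y$, and \textit{light} otherwise. If $y'\in Y_2$ is heavy and $(y',H')$ is good, then by (\ref{good}) the number of points of $\mathcal{H}_2$ within $\rho/L$ of $H'$ is
\[
\lesssim L^{1/2-r}M/\#Y_2\leq L^{1/2+1/18-r}\#\mathcal{H}_2.
\]
Fix $z$ and a heavy $y'$. By Lemma \ref{overlap}(2), the $H'$ that give tangent pairs lie within $O(\rho^{1/2})$ of boundedly many hyperplanes. They are therefore covered by $O(L^{r-1})$ sets of diameter $\rho/L$. Thus the tangent pairs with $y'$ heavy make up a proportion $O(L^{-1/2+1/18})$ of all pairs. The same holds for those with $y$ heavy.

Next fix $H$ and $H'$. By Lemma \ref{overlap}(2), there are boundedly many numbers $\theta$, with $|\theta|\approx\rho$, such that each tangent pair has $y^{-1}y'$ within $O(\rho^{1/2})$ of the class of $\exp(\theta Z/\tau)$ for one of them. For a given $\theta$, let $\beta$ be the proportion of pairs in $Y_1\times Y_2$ that are light and related in this way. Two applications of H\"older's inequality show that, for a proportion at least $\beta^9$ of the sextuples in $Y_1^3\times Y_2^3$, all nine pairs are light and related. By Lemma \ref{K33}, such a sextuple has two points on the same side within $O(\rho^{1-\eta/2})\leq\rho/L$ of each other. As these points are light, $\beta^9\leq6L^{-1/2}$. This proves (\ref{count}), and hence (\ref{Sigma}).

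\textit{Step 5: Different radii.} Summing (\ref{Sigma}) over $\rho$ gives
\begin{equation}
\Vert S_R\Vert_2^2\lesssim u^{D/(D+\varepsilon_0)}V(E^R).  \label{same}
\end{equation}
We claim that if $R\geq C_1R'$, then
\begin{equation}
|\br{S_R,S_{R'}}|\lesssim u\Big(\frac1{R'}+\frac{R'}R\Big)V(E^R).  \label{cross}
\end{equation}
Fix $z\in E^R$ and let $\Sigma$ be the sum of $(V_zV_{z'})^{1/2}|\br{F_z,F_{z'}}|$ over good $z'\in E^{R'}$. By Lemma \ref{overlap}(3) and (\ref{volume}), the relevant $y'$ lie in $O(\Pi^2)$ balls of radius $R'$. If $G\neq G_2$, each ball carries $O(uR'^r)$ good points, so
\[
\Sigma\lesssim u(RR')^NR'^{-e}\,\Pi.
\]
Here $\Pi\lesssim(R/R')^N$, and $\Pi\lesssim(R/R')^r\leq(R/R')^{N-1}$ if $e=0$. This gives (\ref{cross}).

If $G=G_2$, then the good points over each ball have $\sum V_{z'}\lesssim uR'^{14}$. Since $V_{z'}\geq R'^{10}$, they have $\sum V_{z'}^{1/2}\lesssim uR'^9$. Hence $\Sigma\lesssim uV_z^{1/2}R'^4\Pi$. We may assume $|H|\lesssim c_1\tau$, so the wall nearest to $H$ passes through the origin. Then $\Pi\lesssim V_z^{1/2}R'^{-5}$, and (\ref{cross}) follows again.

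There are $O(\log2u)$ radii $R\leq u$, and we bound their sum by (\ref{same}) and the Cauchy--Schwarz inequality. Among the radii exceeding $u$, we do the same for the pairs with $R'\leq R\leq C_1uR'$. By (\ref{cross}), the other pairs contribute $O(V(E))$. Thus (\ref{L2}) holds for every $\kappa>D/(D+\varepsilon_0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
By a finite partition we may assume, in both parts, that $f$ is supported in a set of diameter at most $c_1\tau$. In the rescaled units, the operator to be estimated is a constant multiple of
\[
T(k,f)=\int_G\int_{\tau\mathcal{A}}f(y)k(x_H)\Delta_\tau(H)F_{(y,H)}\,dH\,dy,
\]
and $B$ becomes $\Vert\omega_\tau^ak\Vert_p$. We interpolate between three bounds. The first is immediate:
\begin{equation}
\Vert T(k,f)\Vert_1\lesssim\Vert k\Vert_1\Vert f\Vert_1.  \label{I}
\end{equation}

Fix $1<p_1<p_0$. Divide both domains of integration into unit cells. The integral is then an average of sums with one point from each cell, chosen with probability proportional to $|f|$ or to $|b|$, where $b=k\Delta_\tau V^{-1/2}$. Lemma \ref{discrete} and Minkowski's inequality give
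\begin{equation}
\Vert T(k,f)\Vert_{p_1}\lesssim\Vert\omega_\tau^{1-2/p_1'}k\Vert_{p_1}\Vert f\Vert_{p_1}.  \label{II}
\end{equation}

Finally, let $|f_Q|\leq1$ be supported in a set of diameter $L\leq\br{H}$, and put $g=\int f_Q(y)F_{(y,H)}dy$. Integrate the bounds of Lemma \ref{overlap} against $\varpi(v)^2dv$ over $|v|\leq L$. This gives $\Vert g\Vert_2^2\lesssim L^{2D-r-1/2}$. For $SU(r+1)$ we use here that $r\geq2$ and that $\sigma(v)$ is at least the distance from $v$ to a finite union of lines. If $G\ne G_2$, then by (\ref{volume}) the support of $g$ has measure $O(L^rV(H))$. For $G_2$ the corresponding two bounds are $L^{2D-5}$ and $L^4V(H)$. In all cases $\Vert g\Vert_1\lesssim L^{D-1/4}V(H)^{1/2}$. So under the hypotheses of (2),
\begin{equation}
\Vert T(k,f)\Vert_1\lesssim L^{-1/4}\Vert\omega_\tau k\Vert_1\sum_QL^D\Vert f_Q\Vert_\infty.  \label{III}
\end{equation}

Put $A=p_1'-1$. Bilinear complex interpolation of (\ref{I}) and (\ref{II}) gives (1) with the smaller exponent $(p_1'-2)/p'$ in place of $a$, which suffices as $\omega_\tau\gtrsim1$. For (2), fix the functions $f_Q/\Vert f_Q\Vert_\infty$ and regard $T$ as acting on $k$ and on their coefficients. Interpolate (\ref{II}), (\ref{III}) and (\ref{I}) with the parameters $p_1'/p'$, $1/p'$ and $1-(A+2)/p'$. The resulting power of the weight is $A/p'$, and the gain is $L^{-1/(4p')}$.

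If $G\neq SU(r+1)$, then $\varepsilon_0=1$ and we may take $p_1'=2D+3$.
\end{proof}

When the kernel stays away from the singular elements, the two bounds of the theorem agree.

\begin{corollary}
Let $A+2<p'<\infty$ and $c>0$. A central distribution $K$ supported in $\{x:\Delta(x)\geq c|x|^N\}$ is a multiplier on $L^p(G)$ if and only if
\[
B_0=\sup_{\tau\geq1}\tau^{-D/p'}\Vert K*\psi_\tau\Vert_p<\infty.
\]
\end{corollary}

\begin{proof}
On the support of $K*\psi_\tau$, the weight $\omega_\tau$ is bounded outside a ball $\{|x|\leq C/\tau\}$. As $ap\leq2$, the integral of $\omega_\tau^{ap}$ over this ball is $O(\tau^{-D})$. So it suffices to show that $\Vert K*\psi_\tau\Vert_\infty\lesssim\tau^DB_0$. Using $\varphi$, write $K*\psi_\tau=\sum_jK*\psi_{2^j}*g_j$, where the multiplier of $g_j$ is $O((1+2^j/\tau)^{-D-1})$ and vanishes for $|\lambda+\delta|>2^{j+1}$. Then $\Vert g_j\Vert_{p'}\lesssim2^{jD/p}(1+2^j/\tau)^{-D-1}$, and H\"older's inequality completes the proof.
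\end{proof}

\section{Multipliers on $\g$ transfer to central multipliers on $G$}

For $H\in\tor$ put $s_0(H)=|H|$, except when $G=G_2$, where $s_0(H)$ is the distance from $H$ to the nearest root hyperplane. Let $\omega$ be the $Ad$-invariant weight on $\g$ given by
\[
\omega(H)=V_0(H)^{1/2}/|\varpi(H)|,\qquad V_0(H)=\br{H}^{2N-2}(1+s_0(H))^2.
\]

\begin{theorem}
\label{transfer}Let $A+2<p'<\infty$. Let $m$ be a bounded, $Ad$-invariant function on $\g$ that is continuous away from $0$, and put $m_t(\lambda)=m((\lambda+\delta)/t)$. Then
\begin{equation}
[m]_p\lesssim\Vert m\Vert_{p,p}\lesssim\sup_{t>0}\Vert m_t\Vert_{p,p}\lesssim\sup_{t>0}\Vert\omega^{A/p'}h_t\Vert_{L^p(\g)}.  \label{chain}
\end{equation}
Suppose, in addition, that one of the following holds:

(a) $m$ is radial;

(b) the kernel of $m$ is supported in the invariant cone $\{|\varpi(H)|\geq c|H|^N\}$, for some $c>0$;

(c) $G=G_2$.

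\noindent Then, with constants that in case (b) may depend on $c$,
\[
\sup_{t>0}\Vert m_t\Vert_{p,p}\approx\Vert m\Vert_{p,p}\approx[m]_p.
\]
\end{theorem}

\begin{proof}
The first inequality in (\ref{chain}) was noted in Section 2. Theorem 2 of \cite{GH} says that if $m$ is continuous, and $m_t([tZ])\to m(Z)$ for dominant $Z$, where $[tZ]$ is the integer part of $tZ$ in the basis of fundamental weights, then $\Vert m\Vert_{p,p}\lesssim\sup_t\Vert m_t\Vert_{p,p}$. This is the second inequality for continuous $m$. In general, we apply it to $(1-\chi(\cdot/\varepsilon))m$, with $\chi$ a smooth radial cut-off equal to $1$ near $0$, and let $\varepsilon\to0$. The restrictions of these cut-offs are uniformly bounded multipliers on $G$.

For the third inequality we use Theorem \ref{main}. Let $K$ be the kernel of $m_t$, let $\tau\geq1$, and put $h=h_{\tau/t}$ and $k=\tau^{-D}K*\psi_\tau$. In the rescaled units we must show that $\Vert\omega_\tau^ak\Vert_p\lesssim\Vert\omega^ah\Vert_p$. The multiplier of $K*\psi_\tau$ is $\widehat h((\lambda+\delta)/\tau)$, and $\widehat h$ is continuous and rapidly decreasing. By smooth truncation and Fatou's lemma we may therefore assume that $h\in C_c^\infty$. Then (\ref{wrap}) gives
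\[
\Delta_\tau(H)k(x_H)=c\sum_\gamma(\varpi h)(H+\tau\gamma).
\]
Put $b=2-p-ap$, which is positive. Up to constant factors,
\[
\Vert\omega_\tau^ak\Vert_p^p=\int_{\tau\mathcal{A}}|\Delta_\tau k|^p\,\Delta_\tau^bV^{ap/2},\qquad\Vert\omega^ah\Vert_p^p=\int_\tor|\varpi h|^p\,|\varpi|^bV_0^{ap/2}.
\]

If $H\in\tau\mathcal{A}$, then $|H+\tau\gamma|\geq\tau|\gamma|/2$ by (\ref{alcove}). The proof of Lemma \ref{spline} shows that at any point $v$ at least $r$ positive roots have size $\approx|v|$. Also, $\Delta_\tau$ is $\tau\Gamma$-periodic and each of its $N$ factors is at most $2\tau$. Hence
\[
\Delta_\tau(H)\lesssim\br{\gamma}^{-r}|\varpi(H+\tau\gamma)|,\qquad V(H)^{1/2}\lesssim\br{\gamma}^{-r}V_0(H+\tau\gamma)^{1/2}.
\]
For the second bound we use $N-1\geq r$ and $\tau s(H/\tau)\leq s_0(H+\tau\gamma)$. Thus the weight in the first integral, at $H$, is at most $C\br{\gamma}^{-r(2-p)}$ times the weight in the second, at $H+\tau\gamma$. Since $p<3/2$, the series $\sum_\gamma\br{\gamma}^{-r(2-p)/(p-1)}$ converges. H\"older's inequality in $\gamma$ now gives the required bound, because the sets $\tau(\mathcal{A}+\gamma)$ have disjoint interiors. This proves (\ref{chain}).

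It remains to bound the right side of (\ref{chain}) by $[m]_p$ in the three cases. Let $h=h_t$ and $h^*(X)=\sup_{|Y-X|\leq1}|h(Y)|$. Using $\varphi$, any derivative of $h$ can be written as a sum over $j\in\mathbb{Z}$ of convolutions of $2^{jD}h_{2^jt}(2^j\cdot)$ with functions of $L^1$ norm $O(\min(2^j,2^{-j(D+1)}))$. So its $L^p$ norm is $O([m]_p)$, and Sobolev's inequality gives $\Vert h^*\Vert_p\lesssim[m]_p$. The integral of $\varpi^2$ over the unit ball about $H$ is comparable to $\prod_{\alpha>0}(1+|\alpha(H)|)^2$. Therefore
\[
\int_\tor|h(H)|^p\prod_{\alpha>0}(1+|\alpha(H)|)^2dH\lesssim[m]_p^p.
\]
On the other hand, $\omega\gtrsim1$ and $ap\leq2$, so $\Vert\omega^ah\Vert_p^p\lesssim\int_\tor|h|^pV_0$.

In case (c), at most one positive root can be much smaller than $|H|$ at $H$, so $V_0(H)\lesssim\prod(1+|\alpha(H)|)^2$ everywhere. In case (b) this holds on the support of $h$, which lies within distance $1$ of the cone. In case (a) it holds after averaging over spheres about the origin, and $h$ is constant on these spheres.
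\end{proof}

We end by showing that the characterization found for $G_2$ does not hold for $SU(n)$. The reason is that a perturbation of rank one cannot remove a double eigenvalue.

\begin{proposition}
\label{walls}Let $\g=\mathfrak{su}(n)$ with $n\geq3$, let $1<p\leq2$, and suppose
\[
0\leq a<\frac{2(2n-5)}{(n-1)(n-2)\,p'}.
\]
Then there is no constant $C$ such that $\Vert m\Vert_{p,p}\leq C\sup_t\Vert\omega^ah_t\Vert_p$ for all $Ad$-invariant $m\in C_c^\infty(\g)$.
\end{proposition}

\begin{proof}
Identify $\g$ with the Hermitian matrices of trace zero. Let $\mu$ be the invariant probability measure on the orbit $\{P-1/n\}$, where $P$ runs over the projections of rank one. This orbit has dimension $2n-2$, and $N_0=(n-1)(n-2)/2$ positive roots vanish at each of its points in $\tor$. The matrices with $1/n$ as a double eigenvalue, and all other eigenvalues simple, form a manifold of codimension $4$. Let $\nu$ be a smooth, compactly supported probability measure on it. If $y$ is such a matrix, its double eigenspace meets the kernel of $P$, so $\det(y+P-1/n)=0$. Thus $\mu*\nu$ is supported in a compact part of $\{\det=0\}$, whose $\varepsilon$-neighbourhood has measure $O(\varepsilon)$.

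For $R=2^j\geq1$ let $m=\widehat\mu\,\varphi(\cdot/R)$, and let $\Phi_j$ be the kernel of $\varphi(\cdot/R)$. The function $h_R$ is $O(R^{-(2n-2)})$ and decays rapidly away from the orbit dilated by $R$. The integration formula then gives
\[
\Vert\omega^ah_R\Vert_p\lesssim R^{aN_0-(2n-2)/p'}.
\]
The same bound holds for every $h_t$. Indeed, with $\sigma=t/R$, the Schwartz norms of $\varphi\,\widehat\psi(\cdot/\sigma)$ are $O(\min(1,\sigma^M))$ for every $M$, which absorbs the effect of dilating by $\sigma$.

Convolving $\nu$ with a Schwartz approximate identity at scale $1/R$ gives a function of $L^p$ norm $O(R^{4/p'})$. If the inequality in the proposition held, we would therefore have
\[
\Vert\mu*\nu*\Phi_j\Vert_p\lesssim R^{\,aN_0-(2n-6)/p'}.
\]
The exponent is less than $1/p'$. Summing over the lower frequencies, the regularization of $\mu*\nu$ at scale $1/R$ would have $L^p$ norm $o(R^{1/p'})$. But this regularization has integral at least $1/2$ over a set of measure $O(1/R)$, which contradicts H\"older's inequality.
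\end{proof}

In particular, for $SU(n)$ the exponent $A/p'$ in Theorems \ref{main} and \ref{transfer} cannot be replaced by one that is $o(1/p')$ as $p\to1$.

\end{document}
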